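# The order of regularity of spectral triples on manifolds with boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iochum and Levy attached a regular spectral triple to a Dirac-type operator with a local boundary condition, and Battisti and Seiler did the same for Atiyah–Patodi–Singer (APS) conditions. In both cases the algebra is defined only implicitly. We give a necessary and sufficient condition for regularity of each finite order. We then compute the maximal algebras at all orders: for every local condition when the metric is generic, and for APS conditions and chiral bag conditions with nonzero angle for every metric. Finally, allowing all Dirac-type operators and all self-adjoint extensions, we prove that a regular triple over a dense subalgebra of $C(M)$ exists if and only if the doubled metric is smooth. We also prove the conjecture of Iochum and Levy that their algebra is never all of $C^\infty(M)$.

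## 1. Introduction

### 1.1 Setting

Let $M$ be a compact manifold of dimension $d\ge2$ with boundary $N\neq\emptyset$ and interior $M^\circ$. "Smooth" means smooth up to the boundary. Let $E$ be a Hermitian bundle, let $\mathcal H=L^2(M,E)$, and let $\gamma u=u|_N$.

Let $P$ be a formally self-adjoint first-order differential operator on $E$, with principal symbol $c(df)=i[P,f]$. We assume that $P$ is of *Dirac type*: $c(\zeta)^2=|\zeta|_g^2$ for a Riemannian metric $g$. Equivalently, $P$ is elliptic and $P^2$ has scalar principal symbol. The lower-order terms are unrestricted.

Near $N$ write $g=dx^2+h(x)$, where $x$ is the distance to $N$, and put $\nu=dx$. Write the dual metric as
$$\xi^2+\rho(x,y,\eta),\qquad \rho\sim\sum_{j\ge0}x^j\rho_j(y,\eta),\qquad (y,\eta)\in T^*N .$$
The quadratic form $\rho_1$ is $\pm2$ times the second fundamental form, with indices raised. The *doubled metric* $dx^2+h(|x|)$ is of class $C^r$ exactly when $\rho_j=0$ for all odd $j\le r$.

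Let $S$ be an orthogonal projection in $L^2(N,E)$ which is a classical pseudodifferential operator of order $0$, with principal symbol $s(y,\eta)$. We call $S$ *local* if it is a bundle map. Except in Theorem D and Proposition E, $D$ denotes $P$ with domain $\{u\in H^1:S\gamma u=0\}$, and we assume that this boundary problem is elliptic and self-adjoint.

Put $\mathcal H^n=\operatorname{Dom}D^n$, $\mathcal H^\infty=\bigcap_n\mathcal H^n$ and $\delta=[|D|,\cdot\,]$. Define the unital $*$-algebras
$$\mathcal A^k=C^\infty(M)\cap\operatorname{Dom}\delta^k,\qquad \mathcal A^\infty=\bigcap_k\mathcal A^k .$$
A spectral triple is $QC^k$ if $a,[D,a]\in\operatorname{Dom}\delta^k$ for all $a$ in its algebra. It is *regular* if it is $QC^k$ for all $k$.

### 1.2 Previous results

For local $S$, Iochum and Levy [IL, Theorem 4.5] proved that
$$\mathcal A_D=\{a\in C^\infty(M):a\mathcal H^\infty\subset\mathcal H^\infty,\ \bar a\mathcal H^\infty\subset\mathcal H^\infty\}$$
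is the largest subalgebra of $C^\infty(M)$ giving a regular triple. They showed that it contains the functions constant near $N$, and they computed it in a one-dimensional example. They conjectured [IL, Remark 4.7] that it always differs from $C^\infty(M)$.

Iochum, Levy and Vassilevich [ILV] extended the theorem to non-self-adjoint idempotents, in order to treat chiral bag conditions. Our setting includes these: replace the idempotent by the orthogonal projection with the same kernel.

Battisti and Seiler [BS] extended the theorem to APS-type conditions. For Dirac operators with APS conditions they showed that the norm closure of $\mathcal A_D$ consists of the continuous functions that are locally constant on $N$. They remark that $\mathcal A_D$ itself is difficult to describe. They leave open the problem of finding a notion of spectral triple that recovers a manifold together with its boundary.

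Other approaches give up self-adjointness [FGMR, CLMSZ]. I know of no earlier criterion for finite-order regularity in this setting, and of no result relating $\mathcal A_D$ to the geometry of $N$.

### 1.3 New results

**Theorem A (exact order of regularity).** *Let $T\in C^\infty(M,\operatorname{End}E)$ and $k\ge1$. Then $T\in\operatorname{Dom}\delta^k$ if and only if there is a constant $C$ such that, for $0\le j<k$ and all $u\in\mathcal H^\infty$,*
$$S\gamma P^jTu=0,\qquad \|S\gamma P^{k+j}Tu\|_{L^2(N)}\le C\|u\|_{H^{j+1}}. \tag{1}$$
*The largest subalgebra of $C^\infty(M)$ giving a $QC^k$ triple is $\mathcal A^{k+1}$. Moreover,*
$$\mathcal A^\infty=\{a\in C^\infty(M):a\mathcal H^\infty\subset\mathcal H^\infty\}=\mathcal A_D .$$

The regularity and maximality statements of [IL] are the limiting case $k=\infty$. For local $S$, Lemma 1 below turns (1) into finitely many linear differential equations for $T$ along $N$.

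To state the solutions of these equations, we need three definitions.

* For $1\le l\le\infty$, let $\mathcal F^l$ consist of the smooth $a$ such that $a|_N$ is locally constant and $\partial_x^ja|_N=0$ for $1\le j<l$.
* A local $S$ is *chiral at $y$* if $[S(y),c(\eta)]=0$ for all $\eta\in T_y^*N$.
* A general $S$ is *oblique* if $[s(y,\eta),c(\eta)]\ne0$ for all $y$ and all $\eta\neq0$.

APS conditions are oblique, since $1-2s=\pm ic(\nu)c(\eta)/|\eta|$. So are the chiral bag conditions of [ILV] with angle $\theta\ne0$. Indeed, their space of allowed boundary values is $L_\theta=\ker(1-e^{\theta\Gamma}\chi_0)$, where $\Gamma$ is the grading and $\chi_0$ is the chiral boundary involution. For $\eta\neq0$ we have $c(\eta)L_\theta=L_{-\theta}$, while $L_\theta\cap L_{-\theta}=0$.

**Theorem B (the algebras).**

**(a)** *If $S$ is local, then $\mathcal A^1=C^\infty(M)$ and $\mathcal A^2=\{a:[S,c(da)]=0\text{ on }N\}$.*

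**(b)** *Suppose that $S$ is local and that the second fundamental form is nondegenerate on a dense subset of $N$. Then for $k\ge3$,*
$$\mathcal A^k=\begin{cases}\mathcal F^k,&k\text{ even},\\ \{a\in\mathcal F^{k-1}:\partial_x^{k-1}a=0\text{ at all non-chiral points}\},&k\text{ odd}.\end{cases}$$
*In particular $\mathcal A_D=\mathcal F^\infty$.*

**(c)** *If $S$ is oblique, then for every metric and for $2\le k\le\infty$,*
$$\mathcal A^k=\{a\in\mathcal F^k:[S,a|_N]=0\}.$$

**(d)** *Let $P$ be the Dirac operator of a spin surface, with any metric, and let $S$ be local. Let $Z\subset N$ be the set of points at which $S$ is chiral and all odd $\rho_j$ vanish. Then $a\in\mathcal A_D$ if and only if all odd normal derivatives of $a$ vanish on $N$ and $da$ vanishes to infinite order on $N\setminus Z$.*

The curvature hypothesis in (b) holds for a residual set of metrics, since nondegeneracy at a given point is an open dense condition. It also holds for every bounded Euclidean domain with real-analytic boundary, since each boundary component has a point of nonzero Gauss–Kronecker curvature. On the ball, for example, the closure of $\mathcal A_D$ is $C(S^d)$: the regular triple collapses the boundary to a point.

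The next two theorems say exactly when no collapse occurs. By the *geometric examples* we mean two standard elliptic self-adjoint problems (see [IL, BB]):

* the spin Dirac operator in even dimension, with the chiral condition of [IL];
* the operator $d+d^*$ on complex forms, with the absolute condition $\iota_{\partial_x}u|_N=0$, on any $M$.

**Theorem C (sharp threshold).** *Let $2\le k\le\infty$. If $\mathcal A^k$ separates the points of $N$, then $S$ is local and everywhere chiral, and the doubled metric is $C^{k-2}$.*

*Conversely, in the geometric examples, if the doubled metric is $C^{k-2}$, then*
$$\mathcal A^k=\{a\in C^\infty(M):\partial_x^ja|_N=0\text{ for all odd }j<k\},$$
*and this algebra is dense in $C(M)$.*

Thus the geometric examples always give a $QC^1$ triple over a dense subalgebra of $C(M)$. They give a $QC^2$ triple over a dense algebra of smooth functions exactly when $N$ is totally geodesic.

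**Theorem D (all self-adjoint extensions).** *Let $P$ be of Dirac type and let $D$ be any self-adjoint extension of $P|_{C_c^\infty(M^\circ,E)}$. No ellipticity or locality of the boundary condition is assumed. Let $(\mathcal A,\mathcal H,D)$ be regular, with $\mathcal A\subset L^\infty(M)$. Then $\mathcal A\subset C^\infty(M)$. If $\mathcal A$ is dense in $C(M)$, then the doubled metric is smooth.*

*Consequently, $(M,g)$ carries such a triple with $\mathcal A$ dense in $C(M)$, for some $E$, $P$ and $D$, if and only if its doubled metric is smooth.*

In particular, the algebra of [IL] is maximal in $L^\infty(M)$, and not only in $C^\infty(M)$. Also, for general metrics, the problem of [BS] cannot be solved within regular Dirac-type triples by a better choice of boundary condition.

The conjecture of [IL] concerns operators that need not be of Dirac type. It has a short direct proof.

**Proposition E.** *Let $P$ be any formally self-adjoint elliptic first-order differential operator, in any dimension $d\ge1$. Let $D$ be a self-adjoint extension of $P|_{C_c^\infty(M^\circ,E)}$ with domain in $H^1$. Then no boundary defining function belongs to $\mathcal A_D$.*

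Outside the cases of Theorems B and C, we describe $\mathcal A^k$ by the criterion (1) and do not obtain a closed geometric formula.

## 2. Boundary operators

We use three standard facts. The first is elliptic regularity ([G]; [IL, Proposition 3.2]; [BS, §3]):
$$\mathcal H^n=\{u\in H^n:S\gamma P^ju=0\text{ for }j<n\}, \tag{2}$$
and the graph norm of $D^n$ is equivalent to the $H^n$ norm. The other two are Green's formula and the trace inequality:
$$\langle Pu,v\rangle-\langle u,Pv\rangle=i\langle c(\nu)\gamma u,\gamma v\rangle_N, \tag{3}$$
$$\|\gamma u\|_{L^2(N)}^2\le C\|u\|\,\|u\|_{H^1}. \tag{4}$$

Symmetry of $D$ and (3) give $(1-S)c(\nu)(1-S)=0$. By (3), a smooth $v$ with $\gamma v=c(\nu)S\phi$ lies in $\operatorname{Dom}D^*=\operatorname{Dom}D$, so $Sc(\nu)S=0$. Hence
$$c(\nu)S=(1-S)c(\nu). \tag{5}$$

**Normal form.** Trivialize $E$ along the normal geodesics. Then $P$ is $-ic(dx)\partial_x$ plus a tangential operator. So for each differential operator $Q$ of order $\le n$ there is a unique expansion
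$$\gamma Q=\sum_{j=0}^nQ_j\gamma P^j, \tag{6}$$
where $Q_j$ is a differential operator of order $\le n-j$ on $N$. The corresponding principal symbols $q_j$ are determined from the principal symbol $q$ of $Q$ by
$$q(0,y,\xi,\eta)=\sum_jq_j(y,\eta)\,p^j,\qquad p=\xi c(\nu)+c(\eta). \tag{7}$$

The values $\gamma P^ju$ can be prescribed freely. Write $\gamma\partial_x^l=\sum_{j\le l}Q_{lj}\gamma P^j$; this triangular system is invertible. Fix a cutoff $\kappa$, supported in the collar and equal to $1$ near $0$. For smooth $\phi_0,\dots,\phi_{n-1}$ on $N$ and $\lambda\geq1$, the section
$$u=\kappa(\lambda x)\sum_{l<n}\frac{x^l}{l!}\sum_{j\le l}Q_{lj}\phi_j \tag{8}$$
satisfies $\gamma P^ju=\phi_j$ for $j<n$.

**Order modulo the boundary conditions.** A *boundary operator* is a finite sum $\beta=\sum_jR_j\gamma P^j$, where the $R_j$ are classical pseudodifferential operators of integer order on $N$. For $m\in\mathbb Z$ we write $\operatorname{ord}\beta\le m$ if

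* $R_j(1-S)$ has order $\le m-j$ for $j\le m$, and
* $R_j(1-S)=0$ for $j>m$.

For negative $m$ this says that every $R_j(1-S)$ vanishes. Multiplying $\beta$ on the right by $P$ raises the bound by $1$. Multiplying on the left by an operator of order $r\ge0$ raises it by at most $r$. If $S$ is local and the $R_j$ are differential, the condition is local on $N$, and it holds everywhere if it holds on a dense open set.

**Lemma 1.**

*(a) If $\operatorname{ord}\beta\le m$ with $m\ge0$, then $\|\beta u\|_{L^2(N)}\le C\|u\|_{H^m}^{1/2}\|u\|_{H^{m+1}}^{1/2}$ on $\mathcal H^\infty$. If $\operatorname{ord}\beta\le-1$, then $\beta=0$ on $\mathcal H^\infty$.*

*(b) If $m\ge-1$ and $\|\beta u\|_{L^2(N)}\le C\|u\|_{H^{m+1}}$ on $\mathcal H^\infty$, then $\operatorname{ord}\beta\le m$.*

*Proof.* Part (a) follows from (2) and (4).

For (b), the estimate extends by density to $\mathcal H^n$ for all large $n$. Fix $j$ and a large $n>j$. Let $\psi_\lambda=e^{i\lambda\varphi}\psi$, with $\varphi$ real and $\varphi,\psi$ smooth on $N$. In (8) take $\phi_j=\lambda^j(1-S)\psi_\lambda$ and all other data zero. Then $u\in\mathcal H^n$.

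Since $\|Q_{lj}\phi_j\|_{H^t(N)}=O(\lambda^{l+t})$ for $t\ge0$, we have $\|u\|_{H^r}=O(\lambda^{r-1/2})$ for integers $r\ge0$. The assumed estimate gives
$$\|R_j(1-S)\psi_\lambda\|=O(\lambda^{m-j+1/2}).$$
If $j>m$, take $\varphi=0$ and let $\lambda\to\infty$ to get $R_j(1-S)=0$. If $j\le m$, the estimate excludes a nonzero leading symbol of order $\ge m-j+1$. ∎

**Weights.** Say that a differential operator has *weight* $\le w$ if, in collar coordinates, the coefficient of each $\partial^\alpha$ with $|\alpha|>w$ is $O(x^{|\alpha|-w})$. By the Leibniz rule, weights add under composition. If $Q$ has weight $\le w$, then $\gamma Q$ involves only derivatives of order $\le w$, so $\operatorname{ord}\gamma Q\le w$.

## 3. Proof of Theorem A

Put $\beta_n(T)=S\gamma P^nT$ and consider the condition
$$\operatorname{ord}\beta_n(T)\le n-k. \tag{9}$$
By Lemma 1, condition (1) is equivalent to (9) for $n<2k$. We show that $T\in\operatorname{Dom}\delta^k$ implies (9) for all $n\ge0$, and that (9) for $n<2k$ implies $T\in\operatorname{Dom}\delta^k$.

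Let $\Pi_\lambda=1_{[0,\lambda]}(|D|)$. Let $E_0=1_{[0,2)}(|D|)$, and $E_r=1_{[2^r,2^{r+1})}(|D|)$ for $r\ge1$. By (2),
$$\|\Pi_\lambda u\|_{H^n}\le C_n\lambda^n\|u\|\qquad(\lambda\ge1). \tag{10}$$

### Necessity

Let $T\in\operatorname{Dom}\delta^k$ and put $X_j=(1-\Pi_{2\lambda})\delta^j(T)\Pi_\lambda$. For $j<k$ we have $X_{j+1}=|D|X_j-X_j|D|$, so
$$\|X_{j+1}\|\ge2\lambda\|X_j\|-\lambda\|X_j\|.$$
Thus $\|X_0\|\le C\lambda^{-k}$.

Take $u=\Pi_\lambda u$ with $\|u\|=1$, and let $w=(1-\Pi_{2\lambda})Tu$. Then $w$ is smooth and $\|w\|\le C\lambda^{-k}$. By (10), $\|w\|_{H^K}\le C_K\lambda^K$ for every $K$. Interpolation gives
$$\|w\|_{H^t}\le C_K\lambda^{t-k+kt/K}\qquad(0\le t\le K).$$

Since $\Pi_{2\lambda}Tu\in\mathcal H^\infty$, we have $\beta_n(T)u=S\gamma P^nw$. Taking $K$ large and using (4), we obtain
$$\|\beta_n(T)u\|\le C\lambda^{n-k+3/4}.$$
For general $u\in\mathcal H^\infty$, apply this to each $E_ru$ and sum. The result is
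$$\|\beta_n(T)u\|\le C\|u\|_{H^{\max(n-k+1,0)}} .$$
Lemma 1(b) now gives (9).

### Sufficiency

Assume (9) for $n<2k$. On the span of the eigenvectors define a sesquilinear form by
$$F(u,v)=(|\mu|-|\lambda|)^k\langle Tu,v\rangle\qquad(Du=\lambda u,\ Dv=\mu v).$$
It suffices to show that $F$ is bounded. Indeed, the hypothesis for $k$ implies the hypothesis for all smaller $k$, and the span of the eigenvectors is a core for $|D|$. So $T\in\operatorname{Dom}\delta^k$ then follows by induction.

We may restrict each of $u$ and $v$ to the nonnegative or the negative spectral subspace of $D$. Let $\epsilon=\pm1$ be the product of the two signs. Up to a fixed sign, $\mu-\epsilon\lambda$ equals $|\mu|-|\lambda|$, and $z:=\mu+\epsilon\lambda$ equals $|\mu|+|\lambda|$.

Let $u,v$ be eigenvectors with $z\neq0$. By (9) for $n<k$, we have $Tu\in\mathcal H^k$. Hence
$$(\mu-\epsilon\lambda)^k\langle Tu,v\rangle=\langle(P-\epsilon\lambda)^kTu,v\rangle .$$
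For any smooth $f$, (3) and (5) give
$$z\langle f,v\rangle=\langle(P+\epsilon\lambda)f,v\rangle-i\langle c(\nu)S\gamma f,\gamma v\rangle_N .$$
Applying this $k$ times yields
$$\pm F(u,v)=z^{-k}\langle T^{(k)}u,v\rangle-i\sum_{j=0}^{k-1}z^{-j-1}\langle c(\nu)B_ju,\gamma v\rangle_N. \tag{11}$$
Here $T^{(k)}=(\operatorname{ad}P^2)^kT$. It has order $\le k$, because $P^2$ has scalar principal symbol. The boundary operators are
$$B_j=\sum_{n=0}^{k+j}b_{jn}\,\beta_n(T)P^{k+j-n},\qquad\text{where }\ \sum_nb_{jn}t^n=(t+\epsilon)^j(t-\epsilon)^k .$$
By hypothesis, $\operatorname{ord}B_j\le j$.

We estimate (11) on the block $E_r\mathcal H\times E_{r'}\mathcal H$. The block $r=r'=0$ is finite-dimensional and may be ignored. On the others,
$$|z|^{-l}=\frac1{(l-1)!}\int_0^\infty t^{l-1}e^{-t|\lambda|}e^{-t|\mu|}\,dt\qquad(l\ge1).$$
So multiplying the matrix of a form by $|z|^{-l}$ multiplies its norm on the block by at most $2^{-l\max(r,r')}$.

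By Lemma 1(a), (4) and (10), the $j$-th boundary term in (11) has block norm at most
$$C\,2^{-(j+1)\max(r,r')}\,2^{r(j+1/2)}\,2^{r'/2}\le C\,2^{-|r-r'|/2}.$$

If $r'\ge r$, the first term in (11) has block norm at most $C2^{-k(r'-r)}$.

If $r'<r$, write $T^{(k)}$ as a finite sum of products $YQ$, with $Y$ of order $\le1$ and $Q$ of order $\le k-1$. Integrate $Y$ by parts. For unit vectors $u\in E_r\mathcal H$ and $v\in E_{r'}\mathcal H$, (4) and (10) give
$$|\langle T^{(k)}u,v\rangle|\le C\big(2^{r(k-1)}2^{r'}+2^{r(k-1/2)}2^{r'/2}\big).$$
So in this case the first term has block norm at most $C2^{-(r-r')/2}$.

Every block of $F$ therefore has norm at most $C2^{-|r-r'|/2}$. By Schur's test, $F$ is bounded.

### The remaining assertions

A smooth function $a$ preserves $\operatorname{Dom}D$ exactly when $\operatorname{ord}\beta_0(a)\le-1$. Also,
$$\beta_{n+1}(a)=\beta_n([P,a])+\beta_n(a)P. \tag{12}$$
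By (9) and induction on $n$, we conclude that $a\in\mathcal A^{k+1}$ if and only if $a$ preserves $\operatorname{Dom}D$ and $[D,a]\in\operatorname{Dom}\delta^k$. This proves the statement about $QC^k$ triples.

Finally, $a\in\mathcal A^\infty$ if and only if all $\beta_n(a)$ vanish on $\mathcal H^\infty$, that is, $a\mathcal H^\infty\subset\mathcal H^\infty$. Since $\mathcal A^\infty$ is a $*$-algebra, it equals $\mathcal A_D$. ∎

## 4. Necessary conditions at the boundary

### 4.1 The reflection law

Let $G$ be the Hamilton field of $\frac12(\xi^2+\rho)$, which generates the geodesic flow. The operator $a^{(j)}=(\operatorname{ad}P^2)^ja$ has order $\le j$ and scalar principal symbol $(-2i)^jG^ja$.

**Lemma 2.** *Let $Q$ have scalar principal symbol $q$, and let $q_j$ be as in (7). Fix $(y,\eta)$ and a projection $s$ in $E_y$ with $c(\nu)s=(1-s)c(\nu)$. If $s\,q_j(y,\eta)(1-s)=0$ for all $j$, then $q(0,y,\xi,\eta)$ is even in $\xi$.*

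*Proof.* Write $q=q_e(\xi^2)+\xi q_o(\xi^2)$. We have $\xi^2=p^2-|\eta|^2$ and $\xi=c(\nu)(p-c(\eta))$. Uniqueness in (7) therefore gives
$$\sum_jq_jt^j=q_e(t^2-|\eta|^2)+q_o(t^2-|\eta|^2)\,c(\nu)(t-c(\eta)).$$
Hence $q_o(t^2-|\eta|^2)\,s\,c(\nu)(t-c(\eta))(1-s)=0$ for all $t$. Since $sc(\nu)(1-s)\ne0$, this forces $q_o=0$. ∎

**Proposition 3.** *If $a\in\mathcal A^k$, then*
$$G^ja(0,y,\xi,\eta)=G^ja(0,y,-\xi,\eta)\qquad\text{for all }j<k. \tag{13}$$

*Proof.* The operator $S\gamma a^{(j)}$ is a linear combination of the operators $\beta_{2l}(a)P^{2j-2l}$. By (9),
$$\operatorname{ord}S\gamma a^{(j)}\le2j-k\le j-1 .$$
So Lemma 2 applies to $Q=a^{(j)}$ and $s=s(y,\eta)$ for every $\eta\neq0$. The case $\eta=0$ follows by continuity. ∎

Geometrically, (13) says that $a$ is $C^{k-1}$ along every billiard trajectory that meets $N$ transversally. We now extract its consequences. Write $d_Na=d(a|_N)$.

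**Lemma 4.** *Let $2\le k\le\infty$, and suppose that (13) holds over an open set $U\subset N$.*

*(i) For all odd $j<k$, $\partial_x^ja=0$ on $U$.*

*Suppose also that $m$ is odd and that $\rho_j=0$ on $U$ for all odd $j<m$.*

*(ii) If $m+1<k$, then $d_Na$ lies in the kernel of the symmetric bilinear form $\rho_m$ on $U$.*

*(iii) If $a=\mathrm{const}+x^lf(y)+O(x^{l+1})$ over $U$, with $l\ge1$ and $l+m<k$, then $f\rho_m=0$ on $U$.*

*Proof.* We may assume that $k$ is finite. Part (i) is (13) with $\eta=0$.

Extend $a$ and $\rho$ smoothly to $x<0$. Let $(x_\pm,y_\pm,\xi_\pm,\eta_\pm)(t)$ be the trajectories of the Hamiltonians $\frac12(\xi^2+\rho(\pm x,y,\eta))$, both starting at $(0,y,\xi,\eta)$. The geodesic with initial covector $(-\xi,\eta)$ is $(-x_-,y_-)$. By (13) and (i),
$$a(x_+,y_+)-a(x_-,y_-)=O(t^k). \tag{14}$$

The two Hamiltonians differ by $x^m\rho_m+O(x^{m+2})$, and $x_\pm=\xi t+O(t^2)$. By Gronwall's inequality, the trajectories differ by $O(t^m)$. The equations for $\dot x,\dot y,\dot\eta$ then show that these three components differ by $O(t^{m+1})$. Substituting back into Hamilton's equations gives
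$$\dot\xi_+-\dot\xi_-=-m(\xi t)^{m-1}\rho_m(y,\eta)+O(t^m),$$
$$\dot y_+-\dot y_-=(\xi t)^m\partial_\eta\rho_m(y,\eta)+O(t^{m+1}).$$
Since $\dot x_\pm=\xi_\pm$, integration yields
$$x_+-x_-=-\frac{\xi^{m-1}\rho_m}{m+1}\,t^{m+1}+O(t^{m+2}),\qquad y_+-y_-=\frac{\xi^m\partial_\eta\rho_m}{m+1}\,t^{m+1}+O(t^{m+2}).$$

Because $\partial_xa=0$ on $U$, the left side of (14) is
$$\frac{\xi^m}{m+1}\,(\partial_\eta\rho_m\cdot\partial_ya)\,t^{m+1}+O(t^{m+2}).$$
This proves (ii).

In case (iii), on the segment joining $(x_-,y_-)$ to $(x_+,y_+)$ we have $\partial_xa=l(\xi t)^{l-1}f(y)+O(t^l)$ and $\partial_ya=O(t^l)$. The left side of (14) is therefore
$$-\frac{l\,\xi^{l+m-2}}{m+1}\,f\rho_m\,t^{l+m}+O(t^{l+m+1}).$$
This proves (iii). ∎

### 4.2 Constraints from the boundary condition

**Lemma 5.** *Let $a\in\mathcal A^k$, with $k\ge2$.*

*(i) We have $[S,a|_N]=0$ and $[S,c(da)|_N]=0$.*

*(ii) Suppose that $a=a_0+x^lf(y)+O(x^{l+1})$ over an open set $U\subset N$, with $a_0$ constant, $l$ even and $2\le l<k$. Then $f(y)\,[s(y,\eta),c(\eta)]=0$ over $U$.*

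*Proof.* By (9) and (12), $Sa(1-S)=0$ and $Sc(da)(1-S)=0$ on $N$. The same holds for $\bar a$. Taking adjoints gives (i).

For (ii), the operator $P^n(a-a_0)$ has weight $\le n-l$ over $U$. By the Leibniz formula, the symbol of order $n-l$ of $\gamma P^n(a-a_0)$ is
$$(-i)^lf\,\partial_\xi^l(p^n). \tag{15}$$
Take $n=l+1$. Since $p^{l+1}=(\xi^2+|\eta|^2)^{l/2}p$, we have
$$\partial_\xi^l(p^{l+1})=l!\,\big((l+1)\xi c(\nu)+c(\eta)\big)=l!\,\big((l+1)p-l\,c(\eta)\big).$$
So, in the expansion (6) of $\gamma P^{l+1}a$, the coefficient $Q_0$ has order $\le1$ over $U$. Its symbol is a nonzero constant times $f\,c(\eta)$.

By (9), $SQ_0(1-S)$ has order $\le0$. Hence $f\,s\,c(\eta)(1-s)=0$ over $U$. Since $s$ and $c(\eta)$ are Hermitian, (ii) follows. ∎

## 5. A sufficient condition

The following lemma is a finite-order version of the classical doubling argument. Let $S$ be local and put $\chi=1-2S$. Define an involution on Taylor series in $x$ by $(\tau u)(x)=\chi u(-x)$. Conjugation by $\tau$ preserves weights.

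**Lemma 6.** *Let $m\ge1$. Suppose that, over an open set $U\subset N$, the operator $\tau P\tau-P$ has weight $\le1-m$ and $a(-x,y)-a(x,y)=O(x^{m+1})$. Then $\operatorname{ord}\beta_n(a)\le n-m-1$ over $U$ for all $n$.*

*Proof.* Since $\gamma\tau=\chi\gamma$, every differential operator $Q$ satisfies
$$\gamma Q(\tau-1)=\chi\gamma(\tau Q\tau-Q)-2S\gamma Q. \tag{16}$$
The operator $\tau P^j\tau-P^j$ has weight $\le j-m$. So (16) with $Q=P^j$ gives $\operatorname{ord}\gamma P^j(\tau-1)\le j-m$. By (6), it follows that $\operatorname{ord}\gamma Q(\tau-1)\le n-m$ for every $Q$ of order $\le n$.

Let $T=[P,a]$. Then
$$\tau T\tau-T=[\tau P\tau-P,a]+[\tau P\tau,\tau a\tau-a]$$
is an endomorphism which is $O(x^m)$. Hence, for $Q=P^nT$, the operator $\tau Q\tau-Q$ has weight $\le n-m$. Now (16) gives $\operatorname{ord}\beta_n(T)\le n-m$. Since $a$ commutes with $S$, (12) finishes the proof. ∎

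**Lemma 7.** *In the geometric examples, trivialize $E$ by parallel transport along the normal geodesics. If $h(-x)-h(x)=O(x^m)$ over $U$, then $\tau P\tau-P$ has weight $\le1-m$ over $U$. The same holds with $\chi$ replaced by $-\chi$.*

*Proof.* Choose a local orthonormal frame $e_0=\partial_x,e_1,\dots,e_{d-1}$ that is parallel along the normal geodesics. In the associated frame of $E$,
$$P=-i\sum_jc_j\Big(e_j+\tfrac12\sum_{r,t}\omega_{jrt}\Sigma_{rt}\Big).$$
Here $\omega_{jrt}$ are the Levi-Civita coefficients. The Clifford matrices $c_j$, the rotation generators $\Sigma_{rt}$ and $\chi$ are constant. Put $\varepsilon_0=-1$ and $\varepsilon_j=1$ for $j>0$. In both examples,
$$\chi c_j\chi=\varepsilon_jc_j,\qquad \chi\Sigma_{rt}\chi=\varepsilon_r\varepsilon_t\Sigma_{rt}.$$
Therefore $\tau P\tau$ is given by the same formula as $P$, for the metric $dx^2+h(-x)$ and the frame $\partial_x,e_1(-x),\dots,e_{d-1}(-x)$.

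For $j>0$ we have $\partial_xe_j=-\frac12h^{-1}(\partial_xh)e_j$. This gives $e_j(-x)-e_j(x)=O(x^m)$. By Koszul's formula, the connection coefficients of the two frames differ by $O(x^{m-1})$. This is the required weight bound. The sign of $\chi$ plays no role in the argument. ∎

## 6. Proofs of Theorems B and C

Each $\mathcal A^k$ is a $*$-algebra, so necessary conditions need only be checked for real $a$.

We first record one inclusion. If $a\in\mathcal F^k$, then near $N$ it is the sum of a locally constant function and an operator of weight $\le-k$. Hence (9) gives
$$\{a\in\mathcal F^k:[S,a|_N]=0\}\subset\mathcal A^k. \tag{17}$$

**Proof of B(a).** For local $S$ and any smooth $a$ we have $\operatorname{ord}\beta_0(a)\le-1$. By (12), $\operatorname{ord}\beta_1(a)\le0$. So $\mathcal A^1=C^\infty(M)$.

The condition for $\mathcal A^2$ is necessary by Lemma 5(i). Conversely, suppose that $[S,c(da)]=0$ on $N$. Then $\operatorname{ord}\beta_1(a)\le-1$. By (5), the scalar
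$$2\partial_xa=c(\nu)c(da)+c(da)c(\nu)$$
anticommutes with $1-2S$, so it vanishes on $N$.

Thus $W=[P^2,a]$ has scalar principal symbol and contains no normal derivative along $N$. It follows that $\operatorname{ord}S\gamma W\le0$ and that $[P,W]$ has order $\le1$. The identities
$$\beta_2(a)=S\gamma W+\beta_0(a)P^2,\qquad \beta_3(a)=S\gamma[P,W]+S\gamma WP+\beta_1(a)P^2$$
now give (9) for $k=2$ and $n<4$.

**Proof of B(b).** Let $a\in\mathcal A^k$ with $k\ge3$. Apply Lemma 4 with $m=1$ on the dense open set where $\rho_1$ is nondegenerate. Part (ii) gives $d_Na=0$. Part (iii) then gives $\partial_x^la=0$ successively for $l=1,\dots,k-2$. By continuity, $a\in\mathcal F^{k-1}$.

If $k$ is even, Lemma 4(i) gives $a\in\mathcal F^k$, and (17) is the converse. If $k$ is odd, Lemma 5(ii) with $l=k-1$ gives the stated condition.

For the converse when $k$ is odd, put $l=k-1$. Let $a=a_0+x^lf+O(x^k)$, with $a_0$ locally constant and $f[S,c(\eta)]=0$ for all $\eta$. Since $l$ is even, $\partial_\xi^l(p^n)$ is a combination of $1$, $\xi c(\nu)$ and $c(\eta)$, whose scalar coefficients are polynomials in $\xi^2$ and $|\eta|^2$.

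Substitute $\xi^2=p^2-|\eta|^2$ and $\xi c(\nu)=p-c(\eta)$. Then, in the expansion (7) of the symbol (15), each $q_j$ is $f$ times a scalar combination of $1$ and $c(\eta)$. So $Sq_j(1-S)=0$. All the operators involved are differential, and therefore $\operatorname{ord}\beta_n(a)\le n-l-1=n-k$.

**Proof of B(c).** Let $a\in\mathcal A^k$ be real. By Lemma 4(i), $da$ is tangential along $N$. If $\eta=da(y)$ were nonzero, Lemma 5(i) would give $[s(y,\eta),c(\eta)]=0$, contradicting obliqueness. So $a\in\mathcal F^2$.

Suppose that $a\in\mathcal F^l$ with $2\le l<k$. Then $a\in\mathcal F^{l+1}$, by Lemma 4(i) if $l$ is odd and by Lemma 5(ii) if $l$ is even. Together with Lemma 5(i) and (17), this proves (c).

**Proof of B(d).** Let $a\in\mathcal A^\infty$. Its odd normal derivatives vanish by Lemma 4(i).

Since $\dim N=1$, the condition $S$ is oblique near any non-chiral point. The proof of (c) then shows that $da$ vanishes to infinite order there.

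Now let $y$ be a point where some odd $\rho_j$ is nonzero, and let $U$ be any open neighbourhood of $y$ in $N$. Let $m$ be the least odd index with $\rho_m\not\equiv0$ on $U$. On $U\cap\{\rho_m\neq0\}$ the form $\rho_m$ is nondegenerate. By Lemma 4(ii) and (iii), $da$ vanishes to infinite order on that set. Since $U$ is arbitrary, the same holds at $y$.

Conversely, let $a$ satisfy the stated conditions. We must show that $\operatorname{ord}\beta_n(a)\le-1$ for all $n$. The set $Z$ is closed, so it suffices to check this on the dense open set $(N\setminus Z)\cup\operatorname{int}Z$.

Over $N\setminus Z$ we have $\beta_n(a)=aS\gamma P^n$, so the claim is clear. Over $\operatorname{int}Z$, the involution $\chi$ commutes with $c_1$ and anticommutes with $c_0$. Since $E$ has rank two, $\chi=\pm c_1$. Lemmas 6 and 7 then apply for every $m$. ∎

We need one more elementary fact.

**Lemma 8.** *Suppose that a family of smooth real functions separates the points of $N$. Then their differentials span $T^*N$ on a dense open set.*

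*Proof.* In a given nonempty open set, choose a point where the span has maximal dimension $r$. Near this point, $r$ of the functions have independent differentials, and these span the differentials of all the others. So all the functions are locally constant on the level sets of those $r$ functions. Separation of points forces $r=d-1$. ∎

**Proof of Theorem C.** Suppose that $\mathcal A^k$ separates the points of $N$. By Lemma 5(i) and the Stone–Weierstrass theorem, $S$ commutes with $C(N)$. It is therefore multiplication by a measurable endomorphism. This endomorphism is smooth because $S$ preserves smooth sections.

Lemmas 4(i), 5(i) and 8 show that $S$ is chiral on a dense set, and hence everywhere. Lemmas 4(ii) and 8 give $\rho_m=0$ for all odd $m\le k-2$, by induction on $m$.

For the converse, let $k$ be finite. The hypothesis says that $h(-x)-h(x)=O(x^{k-1})$. Lemmas 6 and 7 with $m=k-1$, together with Theorem A, show that $\mathcal A^k$ contains the stated functions. Lemma 4(i) gives the opposite inclusion. Intersecting over $k$ gives the case $k=\infty$. Density follows from the Stone–Weierstrass theorem. ∎

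## 7. Arbitrary self-adjoint extensions

In this section (2) is not available. We use that $\mathcal H^\infty$ is a core for $D$, and that $D$ acts as $P$ in the sense of distributions. Interior elliptic regularity gives
$$C_c^\infty(M^\circ,E)\subset\mathcal H^\infty\subset C^\infty(M^\circ,E).$$

**Proof of Theorem D.** Let $\mathcal B=L^\infty(M)\cap\bigcap_k\operatorname{Dom}\delta^k$. This is a unital $*$-algebra containing $\mathcal A$. We recall two standard properties (compare [C]).

* Its elements preserve $\mathcal H^\infty$, because $|D|^na=\sum_j\binom nj\delta^j(a)|D|^{n-j}$.
* If $a\in\mathcal B$ is real and $f$ is smooth, then $f(a)\in\mathcal B$. This follows from Fourier inversion and the bound $\|\delta^k(e^{ita})\|\le C_k(1+|t|)^k$.

*Step 1: $\mathcal B\subset C^\infty(M)$.* Let $a\in\mathcal B$. It maps $C_c^\infty(M^\circ,E)$ into $\mathcal H^\infty$, so it is smooth in $M^\circ$. On $\mathcal H^\infty$,
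$$a^{(j)}=\sum_{l=0}^j\binom jl2^l\,\delta^{2j-l}(a)\,|D|^l .$$
Hence $\|a^{(j)}u\|\le C_j(\|u\|+\|P^ju\|)$ for all $u\in C_c^\infty(M^\circ,E)$. Testing on $u=e^{i\lambda\varphi}u_0$ and letting $\lambda\to\infty$ gives
$$|G^ja(z,\zeta)|\le C_j|\zeta|^j\qquad\text{on }T^*M^\circ,$$
with $C_j$ independent of $z$.

Work in a boundary chart, and let $v$ be the vector dual to $\zeta$. Then $G^ja$ equals $\sum_{|\alpha|=j}\frac{j!}{\alpha!}v^\alpha\partial^\alpha a$ plus lower derivatives of $a$, with coefficients smooth up to the boundary. By induction on $j$, all derivatives of $a$ are bounded. So $a\in C^\infty(M)$.

Now suppose that $\mathcal A$, and hence $\mathcal B$, is dense in $C(M)$. By the functional calculus, $\mathcal B$ contains nonnegative bump functions that equal $1$ at any given point and are supported arbitrarily close to it. Let $U_0\subset N$ be nonempty and open. We show that all odd $\rho_m$ vanish on some nonempty open set $U\subset U_0$.

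*Step 2: local boundary regularity.* By Lemma 8, there are real $a_1,\dots,a_{d-1}\in\mathcal B$ that restrict to coordinates on some $U\subset U_0$. After shrinking $U$, their gradients are independent on a collar $O=[0,\varepsilon)\times U$.

The operators $W_l=[P^2,a_l]$ preserve $\mathcal H^\infty$. Up to terms of order zero, $W_l=-2\nabla_{\operatorname{grad}a_l}$, where $\nabla$ is any connection on $E$.

Shrinking $O$ if necessary, choose a unit field $Y$ on $O$ orthogonal to these gradients. The coefficient $-ic(Y)$ of $\nabla_Y$ in $P$ is invertible. Hence every first-order operator on $O$ is a combination of $1,P,W_1,\dots,W_{d-1}$ with smooth matrix coefficients on the left.

By induction, every differential operator on $O$ is such a combination of words in $P,W_1,\dots,W_{d-1}$. These words preserve $\mathcal H^\infty\subset L^2$. So every $u\in\mathcal H^\infty$ is smooth on $O$, up to the boundary.

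*Step 3: the boundary condition is local over $U$.* Put $L_y=\{u(y):u\in\mathcal H^\infty\}$ for $y\in U$. Shrink $U$ and $O$ so that $\dim L_y$ is constant, equal to its maximum. Then $L$ is a smooth subbundle. Put $L'=(c(\nu)L)^\perp$.

Let $v$ be smooth with compact support in $O$; the support may meet $N$. We claim that
$$v\in\operatorname{Dom}D\iff\gamma v\text{ takes values in }L'. \tag{18}$$

If $\gamma v$ takes values in $L'$, then (3) gives $\langle Du,v\rangle=\langle u,Pv\rangle$ for all $u$ in the core $\mathcal H^\infty$. So $v\in\operatorname{Dom}D^*=\operatorname{Dom}D$. Conversely, let $v\in\operatorname{Dom}D$. Apply (3) to $bu$ and $v$, where $u\in\mathcal H^\infty$ and $b\in\mathcal B$ is a bump function. Shrinking the support of $b$ gives $\langle c(\nu)u(y),v(y)\rangle=0$ at each $y\in U$. This proves (18).

Applying (18) to $v=bu$ gives $L\subset L'$. Symmetry of $D$ on the sections in (18) gives $c(\nu)L'\perp L'$. Since $c(\nu)$ is a unitary involution, this says that $L'\subset L$. Thus $L=L'$, and the orthogonal projection $S$ onto $L^\perp=c(\nu)L$ satisfies (5) over $U$.

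*Step 4: the reflection law.* Let $a\in\mathcal B$ and $j\geq0$. Use (8) with $n=2j+1$ and arbitrary data $\phi_0,\dots,\phi_{2j}\in C_c^\infty(U,L)$. For large $\lambda$, this gives a section $v$ compactly supported in $O$. By (18), $v\in\mathcal H^{2j+1}$.

Since $a$ preserves every $\mathcal H^n$, we have $a^{(j)}v\in\operatorname{Dom}D$. By (18) again, $S\gamma a^{(j)}v=0$. The data were arbitrary, so the coefficients in the expansion (6) of $\gamma a^{(j)}$ satisfy $SQ_l(1-S)=0$ on $U$. Lemma 2 now gives (13) over $U$, for every $j$.

Apply Lemma 4(ii) to $a_1,\dots,a_{d-1}$. By induction, $\rho_m=0$ on $U$ for every odd $m$. Since $U_0$ was arbitrary, all odd $\rho_m$ vanish on a dense subset of $N$, and hence on $N$. So the doubled metric is smooth.

Conversely, suppose that the doubled metric is smooth. Theorems A and C, applied to $d+d^*$ with the absolute boundary condition, provide a regular triple whose algebra is dense in $C(M)$. ∎

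**Proof of Proposition E.** Let $x$ be a boundary defining function, and suppose that $x\mathcal H^\infty\subset\mathcal H^\infty$. Green's formula (3) holds with $\nu=dx$ and a suitable positive density on $N$.

For $u\in\mathcal H^\infty$, the section $v=i[D,x]u=c(dx)u$ lies in $\operatorname{Dom}D$. Therefore
$$0=\langle Du,v\rangle-\langle u,Dv\rangle=i\,\|c(\nu)\gamma u\|_{L^2(N)}^2 .$$
By ellipticity, $\gamma u=0$.

By the closed graph theorem, $\gamma$ is continuous on $\operatorname{Dom}D$. Since $\mathcal H^\infty$ is a core, $\gamma$ vanishes on all of $\operatorname{Dom}D$. But then (3) shows that every smooth section lies in $\operatorname{Dom}D^*=\operatorname{Dom}D$, including those with nonzero boundary values. This is a contradiction. ∎

## References

[BB] C. Bär and W. Ballmann, *Boundary value problems for elliptic differential operators of first order*, arXiv:1101.1196.

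[BS] U. Battisti and J. Seiler, *Boundary value problems with Atiyah–Patodi–Singer type conditions and spectral triples*, J. Noncommut. Geom. 11 (2017), 887–917.

[C] A. Connes, *On the spectral characterization of manifolds*, J. Noncommut. Geom. 7 (2013), 1–82.

[CLMSZ] A. Connes, G. Levitina, E. McDonald, F. Sukochev and D. Zanin, *Noncommutative geometry for symmetric non-self-adjoint operators*, arXiv:1808.01772.

[FGMR] I. Forsyth, M. Goffeng, B. Mesland and A. Rennie, *Boundaries, spectral triples and K-homology*, arXiv:1607.07143.

[G] G. Grubb, *Functional Calculus of Pseudodifferential Boundary Problems*, 2nd ed., Birkhäuser, 1996.

[IL] B. Iochum and C. Levy, *Spectral triples and manifolds with boundary*, J. Funct. Anal. 260 (2011), 117–134; arXiv:1001.3927.

[ILV] B. Iochum, C. Levy and D. Vassilevich, *Spectral action for torsion with and without boundaries*, arXiv:1008.3630.
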